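\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{thmproof}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{con}{Conjecture}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\def\tp{{\rm tp}}
\def\cl{{\rm cl}}
\def\td{{\rm trdeg}}
\def\gp{\mathfrak p}
\def\F{\mathbb F}

\title{Fields interpretable in minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Podewski conjectured that minimal fields are algebraically closed. We ask the same of all infinite fields interpretable in a minimal structure with definable generic type. We give a positive answer when the structure is symmetric, and for perfect fields which have positive characteristic, are large, or are bounded. The general case is left open.

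We also show that minimal fields need not be strongly minimal: every countable algebraically closed field has a symmetric minimal expansion whose theory is undecidable and has the strict order property.
\end{abstract}

An infinite structure is called {\em minimal} if its parametrically definable subsets are all finite or co-finite, and {\em strongly minimal} if its elementary extensions are minimal as well. Groups and fields may carry additional structure throughout. By Macintyre's theorem \cite{Mac}, an infinite field interpretable in a strongly minimal structure is algebraically closed. Podewski \cite{Po} asked for the one-dimensional case without the assumption of uniformity:

\begin{con}\label{C1}
Minimal fields are algebraically closed.
\end{con}

Four cases of this are in the literature. Wagner \cite{W} proved it in positive characteristic. Koenigsmann proved it for {\em large} fields, those over which every smooth curve with a rational point has infinitely many (see \cite[\S6.2]{BF}). Conant, Freitag, Terry and Ye \cite{CFTY} recently proved it for {\em bounded} fields, those with finitely many separable extensions of each degree. The fourth case is due to Krupi\'nski, Tanovi\'c and Wagner \cite{KTW}. They consider minimal structures whose {\em generic type}, the unique non-algebraic $1$-type, is definable; all minimal groups are of this kind. Such a structure is {\em symmetric} if a Morley pair $(a,b)$ in the generic type has the same type as $(b,a)$, and it carries a definable partial order with infinite chains otherwise. They show that symmetric minimal fields are algebraically closed.

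These results concern a field which is itself minimal. The full analogue of Macintyre's theorem would be:

\begin{con}\label{C2}
An infinite field interpretable in a minimal structure with definable generic type is algebraically closed.
\end{con}

We extend all four cases to this setting. In Section \ref{S2} we prove:

\begin{thm}\label{T1}
An infinite field interpretable in a symmetric minimal structure is algebraically closed.
\end{thm}

Section \ref{S3} deals with asymmetric structures, and yields:

\begin{thm}\label{T2}
Let $K$ be an infinite perfect field interpretable in a minimal structure with definable generic type. If $K$ has positive characteristic, or is large, or is bounded, then $K$ is algebraically closed.
\end{thm}

As minimal fields are perfect, Theorems \ref{T1} and \ref{T2} contain the four results above. One might hope to deduce them from some tameness of the cartesian powers of a minimal structure. In Section \ref{S4} we show that these powers can be wild, even for a symmetric minimal field.

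\begin{thm}\label{T3}
Let $K$ be a countable algebraically closed field, and $(B_j)_{j<\omega}$ finite structures of unbounded size in a countable relational language. Then $K$ has a symmetric minimal expansion in which infinitely many of the $B_j$ are uniformly definable.
\end{thm}

So in every characteristic there is a minimal field which is not strongly minimal, and whose square has no Cantor rank (Corollary \ref{wild}).

We fall short of a full proof of Conjecture \ref{C2}, and we prove no new case of Conjecture \ref{C1}. A counterexample to Conjecture \ref{C2} would live in an asymmetric structure, and would be either imperfect, or of characteristic zero and neither large nor bounded. This suggests:

\begin{que}
Can an asymmetric minimal structure interpret an infinite field at all?
\end{que}

\section{Finite families}\label{S1}

In Sections \ref{S1}--\ref{S3}, $M$ is a minimal structure whose generic type $\gp$ is definable, and $\bar M$ is a monster model. We name the elements of $M$, and treat interpretable sets as definable. The $\varphi$-definition of $\gp$ is written $d_\gp x\,\varphi(x,y)$. A tuple is {\em generic over $A$} if it is a Morley sequence over $A$ in the global heir of $\gp$. The type of a generic $d$-tuple is again definable. We write $\cl(A)$ for the set of elements of $\bar M$ which are not generic over $A$.

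\begin{fact}[{\cite[Propositions 1.1, 1.2 and 2.1]{KTW}}]\label{dich}
If $M$ is symmetric, then $\cl$ is a pregeometry, and a tuple is generic over $A$ if and only if it is independent over $A$. If $M$ is asymmetric, it has a definable strict partial order in which each element lies below all but finitely many elements.
\end{fact}

\begin{dfn}
A {\em finite family} indexed by $M^d$ is a definable family $(F_v)$ of subsets of a definable set, such that $F_v$ is finite for all $v\in M^d$.
\end{dfn}

For $v\in\bar M^d$ the set $F_v$ may well be infinite. The first part of the next lemma is a form of the generic stability of symmetric regular types \cite{PT}.

\begin{lem}\label{basic}
Let $M$ be symmetric.
\begin{enumerate}
\item If $v$ is generic over $A$, then $\tp(v/A)$ is finitely satisfiable in $M$.
\item For every finite tuple $b$ in $\bar M$ there are a generic tuple $w$ and a finite family $G$ with $b\in G_w$, such that all tuples in $G_w$ have their coordinates in $\cl(w)$.
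\item If $F$ is a finite family indexed by $M^d$ and $v\in\bar M^d$ is not generic, then $F_v$ is contained in $F'_{v'}$ for some finite family $F'$ indexed by $M^{d-1}$ and some $v'\in\bar M^{d-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may replace the coordinates of $v$ by elements of $M$ one at a time, starting with the last, so it is enough to treat a single element. Suppose that $\varphi(x,c)$ holds generically but has no solution in $M$. Let $(a_n)_{n<\omega}$ be a Morley sequence over $c$ in a global coheir of $\gp$. Then $\neg\varphi(a_n,c)$ holds, so $a_n\in\cl(c)$. On the other hand, $\tp(a_{i+1},\dots,a_n/a_i)$ is finitely satisfiable in $M$. Hence $\tp(a_i/a_{i+1},\dots,a_n)$ is an heir of $\gp$, and $a_0,\dots,a_n$ are independent. This is impossible for $n\ge|c|$.

For the other parts, note that any $a\in\cl(w)$ satisfies a formula $\chi(x,w)\wedge\neg d_\gp x\,\chi(x,w)$. This formula defines a finite family $H$ with $a\in H_w\subseteq\cl(w)$. For (2), let $w$ be a basis of $b$, and take the product of such families for the coordinates of $b$. For (3), some $v_i$ lies in $H_{v'}$, where $v'$ consists of the other coordinates of $v$ and $H$ is a finite family. Put $F'_{u'}=\bigcup\{F_u:u_i\in H_{u'}\}$.
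\end{proof}

We shall also use the Galois-theoretic criterion from \cite{Mac}. In characteristic $p$ we put $\wp(x)=x^p-x$.

\begin{fact}\label{gal}
A field which is not separably closed has a finite separable extension $L$ with one of the following properties. Either $L$ has positive characteristic and $\wp(L)\ne L$; or for some prime $\ell$ it contains a primitive $\ell$-th root of unity and $(L^*)^\ell\ne L^*$.
\end{fact}

\section{The symmetric case}\label{S2}

In this section $M$ is symmetric. The following lemma takes the place of the finiteness of Morley degree.

\begin{lem}\label{traces}
Let $F$ be a finite family indexed by $M^d$, and $\varphi(x,y)$ a formula. Put $b\approx b'$ if $\varphi(x,b)$ and $\varphi(x,b')$ define the same subset of $F_v$ for $v$ generic over $bb'$. Then $\approx$ is a definable equivalence relation with finitely many classes.
\end{lem}

\begin{proof}
Definability follows from that of the generic type. If there are infinitely many classes, some tuple $b$ in $\bar M$ is equivalent to no tuple from $M$. Choose $G$ and $w$ for $b$ by Lemma \ref{basic}(2), and let $w'$ be generic over $w$, of the same length. Consider the formula
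$$\theta(v):\qquad\forall y\in G_w\ \exists y'\in G_{w'}\ \forall x\in F_v\ \big(\varphi(x,y)\leftrightarrow\varphi(x,y')\big).$$
It holds for every $v\in M^d$, because $F_v$ is then a finite set of elements named in $M$, and $w,w'$ have the same type over $M$. By Lemma \ref{basic}(1) it holds for $v$ generic over $ww'$. So some $b'\in G_{w'}$ defines the same subset of $F_v$ as $b$. As $b$ and $b'$ lie in $\cl(ww')$, the tuple $v$ is generic over $bb'$, and $b\approx b'$.

Thus $w'$ satisfies $\exists y'\in G_{w'}\,(b\approx y')$. But $w'$ is generic over $b$, so by Lemma \ref{basic}(1) this formula is satisfied by a tuple $w_0$ from $M$. Since $G_{w_0}$ consists of tuples from $M$, this contradicts the choice of $b$.
\end{proof}

We can now adapt the connectedness argument of Cherlin and Shelah \cite{CS}.

\begin{thmproof}
An infinite field interpretable in a symmetric minimal structure is algebraically closed.
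\end{thmproof}

\begin{proof}
Let $K$ be such a field. It is a quotient of a subset of some $M^k$, so it is the union of a finite family. Choose such a family $F$, indexed by $M^d$ with $d$ minimal; then $d\ge1$. Call a definable subset of $K$ {\em small} if it is covered by a finite family indexed by $M^{d-1}$. Small sets form a proper ideal. It is closed under images and preimages by definable finite-to-one maps from $K$ to $K$.

By compactness, a definable set which is not small contains an element $z\in K(\bar M)$ lying in no small set. We have $z\in F_v$ for some $v$, and $v$ is generic by Lemma \ref{basic}(3). So Lemma \ref{traces} gives:
\begin{itemize}
\item[$(*)$] The parameter set of any definable family of subsets of $K$ splits into finitely many definable pieces, such that two sets with parameters in the same piece have small symmetric difference.
\end{itemize}

First, $(K,+)$ has no proper definable subgroup $H$ of finite index. Indeed, if $aH\neq a'H$ with $a,a'\in K^*$, their symmetric difference contains a coset of $aH\cap a'H$. This coset is not small, as finitely many of its translates cover $K$. By $(*)$ there are only finitely many groups $aH$. Their intersection is a non-zero ideal, so $H=K$.

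Next, let $Z\subseteq K$ be definable. The set of $a\in K$ such that $(Z+a)\,\triangle\,Z$ is small is an additive subgroup. By $(*)$ it is definable and of finite index, so it equals $K$. We claim that $Z$ or its complement is small.

Suppose that $Z$ is not small, and pick $z\in Z(\bar M)$ in no small set, say $z\in F_v$ with $v$ generic. Then $z+a\in Z$ for all $a\in K$. Hence $z+F_{v'}\subseteq Z$ for all $v'\in M^d$, and by Lemma \ref{basic}(1) also for $v'$ generic over $v$ and $z$. So a generic $2d$-tuple $(v,v')$ satisfies
$$\exists x\in F_v\ \forall x'\in F_{v'}\ (x+x'\in Z).$$
If $K\setminus Z$ is not small either, the same argument applies to it. As $(v',v)$ is generic too, we get
$$\exists x'\in F_{v'}\ \forall x\in F_{v}\ (x+x'\notin Z).$$
These two statements are contradictory, which proves the claim.

The maps $x\mapsto x^n$, and $\wp$ in positive characteristic, are finite-to-one. So the subgroups $(K^*)^n$ and $\wp(K)$ are not small, and neither are their cosets. By the claim each has only one coset. In particular $K$ is perfect. All this applies to the finite extensions of $K$, which are interpretable in $M$, and we conclude by Fact \ref{gal}.
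\end{proof}

\section{The asymmetric case}\label{S3}

In this section $M$ is asymmetric, ordered as in Fact \ref{dich}, and $L$ is an infinite field interpretable in $M$. For $b\in M$ let $X_b$ be the set of elements of $L$ having a representative with all coordinates below $b$. Then $(X_b)_{b\in M}$ is a finite family, and every finite subset of $L$ is contained in all but finitely many $X_b$.

We say that $L$ {\em codes finite sets} if some definable family contains all finite subsets of $L$. We shall see that this never happens, and that it would happen for any counterexample to Theorem \ref{T2}.

\begin{lem}\label{nocode}
$L$ does not code finite sets.
\end{lem}

\begin{proof}
Suppose it does. Keeping only the members contained in some $X_b$, we obtain a definable family consisting exactly of the finite sets. For finite $A$ there is $g\in L$ such that $(x,y)\mapsto x+gy$ is injective on $A^2$. So we can also quantify over finite binary relations on $L$. Hence we can compare the sizes of finite sets, and express that a size is even.

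Let $n_0<n_1<\cdots$ be the non-zero sizes of the sets $X_b$. The condition that $|X_b|=n_i$ for some even $i$ is definable. It says that $X_b\neq\emptyset$ and that some finite relation has an even number of non-empty fibres, of pairwise distinct sizes, these sizes being exactly the non-zero $|X_{b'}|$ smaller than $|X_b|$. This defines an infinite, co-infinite subset of $M$, a contradiction.
\end{proof}

The next proof stores information in the successive approximations to a point. Hieronymi \cite{Hi} used this idea to define the integers in expansions of the real field.

\begin{prop}\label{top}
Let $O\subseteq L$ be definable with $0\in O$. For finite $X\subset L$ put $U(X)=\{t:tX\subseteq O\}$. Assume that
\begin{itemize}
\item[(a)] for every $t\in O$ there is a finite $X$ with $t+U(X)\subseteq O$;
\item[(b)] $U(Z)\cap(1+U(Z))=\emptyset$ for some finite $Z$.
\end{itemize}
Then $U(X)=\{0\}$ for some finite $X$.
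\end{prop}

\begin{proof}
Suppose not; we show that $L$ codes finite sets. We have $U(X)\cap U(X')=U(X\cup X')$, and $dU(X)=U(X/d)$ for $d\ne0$. By (a), the sets $s+U(X)$ form a basis of a topology, and those with a fixed $s$ form a neighbourhood basis at $s$. By (b) the topology is Hausdorff, so all $U(X)$ are infinite. Put
$$N_b=U\big(\{z/(s-s'):z\in Z,\ s,s'\in X_b,\ s\ne s'\}\big).$$
This is a definable family, and the sets $s+N_b$ for $s\in X_b$ are pairwise disjoint. Write $c[b]$ for the element $s\in X_b$ with $c\in s+N_b$, if there is one, and extend this notation coordinatewise to tuples. If $X_b\subseteq X_{b'}$, then $N_{b'}\subseteq N_b$. Consequently,
\begin{equation}\label{mono}
X_b\subseteq X_{b'}\subseteq X_{b''}\ \text{ and }\ c[b]=c[b'']=s\quad\text{imply}\quad c[b']=s.
\end{equation}

Let $A=\{a_1,\dots,a_k\}\subset L$. We choose points $z_i=(c_i,m_i)\in L^2\times L$ and pairwise distinct $b_i\in M$ for $i<\omega$, such that with $Y_i=X_{b_i}$:
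\begin{enumerate}
\item $z_i\in Y_i^3$, and $z_j\in z_i+N_{b_i}^3$ for all $j\ge i$.
\item For $i\geq1$ we have $Y_{i-1}\subseteq Y_i$, and every $X_b$ contains $Y_{i-1}$ or is contained in $Y_i$.
\item If $i=4j+1$ with $0\le j\le k$, then $c_i=c_{i-1}$ and $m_i\ne m_{i-1}$.
\item If $i=4j-1$ with $1\le j\le k$, then $m_i=m_{i-1}$ and $c_i=c_{i-1}+g(1,a_j)$ for some $g\neq0$, and $c_i\notin Y_{i-1}^2$.
\item For all other $i\ge1$ we have $z_i=z_{i-1}$.
\end{enumerate}
Start with $z_0=0$ and $Y_0\ni0$. At step $i$, the open set $\bigcap_{h<i}(z_h+N_{b_h}^3)$ contains $z_{i-1}+U(X)^3$ for some finite $X$. As $U(X)$ and $U(X\cup a_jX)$ are infinite, we find $z_i$ in it as required. Only finitely many $X_b$ fail to contain $Y_{i-1}$. We take $Y_i$ containing all of them, as well as $Y_{i-1}$ and the coordinates of $z_i$.

Let $(c,m)$ be the eventual value of $z_i$, so that $c[b_i]=c_i$ and $m[b_i]=m_i$ for all $i$. Put $s_j=c_{4j}$ for $0\le j\le k$. Let $\Sigma$ be the set of $s\in L^2$ for which there are $b,b'$ such that $X_b$ and $X_{b'}$ contain $Y_0$,
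$$c[b]=c[b']=s,\quad\text{and}\quad m[b],\ m[b']\text{ are defined and distinct}.$$
We claim that $\Sigma=\{s_0,\dots,s_k\}$. The pair $b_{4j},b_{4j+1}$ shows that $s_j\in\Sigma$.

Conversely, let $b,b'$ witness that $s\in\Sigma$, and suppose $s$ is not among the $s_j$. Let $i$ be minimal with $X_b\subseteq Y_i$, and put $h=\max(i-2,0)$. By (2) we have $Y_h\subseteq X_b\subseteq Y_i$. If $c_h=c_i$, then $c[b]=c_i$ by \eqref{mono}, which is excluded. Therefore $i\in\{4j-1,4j\}$ for some $1\le j\le k$. Thus
$$Y_{4j-3}\subseteq X_b\subseteq Y_{4j},$$
and $m[b]=m_{4j}$ by \eqref{mono}, since $m_{4j-3}=m_{4j}$. In the same way $b'$ determines an index $j'$. As $m[b]\ne m[b']$, we may assume $j<j'$. Then $X_b\subseteq Y_{4j}\subseteq X_{b'}$, and \eqref{mono} gives $s=c[b_{4j}]=s_j$, a contradiction.

Now let $h<j\le k$. The set $Y_{4j-2}^2$ contains $s_h$ but not $s_j$. If $s_j\in X_b^2$, then $X_b\not\subseteq Y_{4j-2}$, so $X_b\supseteq Y_{4j-3}$ and $s_h\in X_b^2$. Hence the relation ``some $X_b^2$ contains $s$ but not $s'$\,'' orders $\Sigma$ by the indices. Finally, $A$ is the set of slopes of the differences of consecutive points of $\Sigma$.

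We have defined $A$ from $c,m,b_0$ by a formula which does not depend on $A$. This contradicts Lemma \ref{nocode}.
\end{proof}

The linear algebra in our first application is a variant of an argument of Kaplan, Scanlon and Wagner \cite{KSW}.

\begin{cor}\label{AS}
If $L$ is perfect of characteristic $p>0$, then $\wp(L)=L$.
\end{cor}

\begin{proof}
Suppose $\beta\notin O:=\wp(L)$. Then (a) holds with $X=\{1\}$, and (b) with $Z=\{\beta\}$. Given $X$ of size $n$, choose $\alpha_0,\dots,\alpha_n\in L$, not all zero, with $\sum_i\alpha_ix^{1/p^i}=0$ for every $x\in X$. As $L$ is infinite, there is $y\in L$ with $t=\sum_i(\alpha_iy)^{p^i}\ne0$. Since $w^p\equiv w$ modulo $O$, for $x\in X$ we have
$$tx=\sum_i\big(\alpha_iyx^{1/p^i}\big)^{p^i}\equiv y\sum_i\alpha_ix^{1/p^i}=0.$$
So $U(X)\ne\{0\}$ for all $X$, contradicting Proposition \ref{top}.
\end{proof}

For multiplicative subgroups we need Gallai's theorem in the following form. Given a finite colouring of $L^2$ and a finite $F\subset L^2$, some set $v+gF$ with $v\in L^2$ and $g\in L^*$ is monochromatic. This follows from the Hales--Jewett theorem \cite{HJ}: choose $g_1,\dots,g_N\in L$ without vanishing non-empty subsums, and give a word $w\in F^N$ the colour of $\sum_ig_iw_i$. We use it as in the usual proof of the canonical van der Waerden theorem.

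\begin{cor}\label{mult}
Let $H$ be a proper definable subgroup of $L^*$. Write $x\sim y$ if $x\in yH$, for $x,y\in L$.
\begin{enumerate}
\item There is a finite $X\subset L$ such that $1+tX\subseteq H$ only for $t=0$.
\item For every finite $C\subset L$ there is $e\in L$ such that the elements $e-c$, for $c\in C$, are pairwise inequivalent. In particular $H$ has infinite index.
\end{enumerate}
\end{cor}

\begin{proof}
(1) We apply Proposition \ref{top} to $O=H-1$. Condition (a) holds with $X=\{1/(1+t)\}$. For (b), take $\beta\in L^*\setminus H$ and $Z=\{\beta-1,(\beta-1)/\beta\}$. If $y$ and $y-1$ were in $U(Z)$, then $H$ would contain both $1+(\beta-1)y$ and
$$1+(y-1)(\beta-1)/\beta=\big(1+(\beta-1)y\big)/\beta,$$
which is impossible.

(2) Suppose $C$ is a counterexample. After scaling, for each $(e,u)\in L\times L^*$ there are distinct $c,c'\in C$ with $e-uc\sim e-uc'$. Colour $(e,u)$ by such a pair $(c,c')$, and give the points with $u=0$ an extra colour. Let $X$ be as in (1); we may assume that $0,1\in X$. Put $F=\{(cx,x):c\in C,\ x\in X\}$, and let $(e_0,u_0)+gF$ be monochromatic. Its colour is a pair $(c,c')$, because its second coordinate is not constant. The points $(e_0+gcx,u_0+gx)$ show that
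$$e_0-u_0c\ \sim\ a+g(c-c')x\quad\text{for all }x\in X,\qquad\text{where }a=e_0-u_0c'.$$
The elements on the right are distinct and equivalent, so they are non-zero and lie in $aH$. Then $t=g(c-c')/a$ contradicts (1).
\end{proof}

In positive characteristic we use the action of Frobenius on power classes. This device is taken from \cite{CFTY}, where it serves to produce the order property.

\begin{prop}\label{charp}
Let $L$ be perfect of characteristic $p>0$, and let $\ell$ be a prime such that $L$ contains a primitive $\ell$-th root of unity $\zeta$. Then $(L^*)^\ell=L^*$.
\end{prop}

\begin{proof}
Suppose that $H=(L^*)^\ell$ is a proper subgroup. Let $k$ be the algebraic closure of $\F_p$ in $L$. By Corollary \ref{AS} we have $\wp(k)=k$, so $k$ is infinite.

Let $\F_q\subset k$ be a finite subfield containing $\zeta$. Then $q\equiv1\pmod\ell$, so $z^q\sim z$ for all $z\in L$. Choose $b$ with $\F_q\subseteq X_b$, and choose $e$ by Corollary \ref{mult}(2) for $C=X_b\cup\{c^q:c\in X_b\}$. Put $f=e^{1/q}$. For $c\in X_b$ we have $f-c\sim e-c^q$. Therefore
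$$\F_q=\{c\in X_b:e-c\sim f-c\}.$$
Consider the sets of the form on the right, for arbitrary $b,e,f$, which are subfields of $L$. They form a definable family of finite fields, including all finite subfields containing $\zeta$. Its union is $k$, so $k$ is definable.

Let $A\subset k$ be finite. Choose $\F_q\supseteq A$ and $\F_Q\supset\F_q$ in this family with $[\F_Q:\F_q]\ge q$, and write $\F_Q=\F_q(g)$. The elements $1/(g-a)$ for $a\in\F_q$ are linearly independent, since a relation would give a non-zero polynomial of degree less than $q$ over $\F_q$ vanishing at $g$. The trace form of $\F_Q/\F_p$ is non-degenerate, and the kernel of the trace is $\wp(\F_Q)$. So there is $y\in\F_Q$ with
$$A=\{a\in\F_q:y/(g-a)\in\wp(\F_Q)\}.$$
Thus $k$ codes finite sets, contradicting Lemma \ref{nocode} for $k$.
\end{proof}

\begin{thmproof}
Let $K$ be an infinite perfect field interpretable in a minimal structure with definable generic type. If $K$ has positive characteristic, or is large, or is bounded, then $K$ is algebraically closed.
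\end{thmproof}

\begin{proof}
By Theorem \ref{T1} we may assume that the structure is asymmetric. Suppose $K$ is not algebraically closed, and let $L$ be given by Fact \ref{gal}. Then $L$ is perfect and interpretable. By Corollary \ref{AS} and Proposition \ref{charp} the characteristic is zero. So $H=(L^*)^\ell$ is a proper subgroup of $L^*$, and $L$ contains the $\ell$-th roots of unity.

If $K$ is bounded, so is $L$. Then $H$ has finite index by Kummer theory, contradicting Corollary \ref{mult}(2).

If $K$ is large, so is $L$, as largeness passes to algebraic extensions \cite{Pop}. For finite $X\subset L$, the conditions $y_x^\ell=1+tx$ and $y_x\ne0$, for $x\in X$, define a curve which is \'etale over the $t$-line. It has the rational point $t=0$, $y_x=1$. So it has infinitely many rational points, and hence one with $t\ne0$. This contradicts Corollary \ref{mult}(1).
\end{proof}

\section{Minimal fields which are not strongly minimal}\label{S4}

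We shall expand $K$ by an equivalence relation $E$ with finite classes, and put a finite structure on each class. The predimension is that of Hrushovski's fusion \cite{Hr}. Instead of collapsing with a uniform bound, we give each primitive extension finitely many realizations, and let their number tend to infinity. Minimal structures which are not strongly minimal were obtained from Hrushovski's method by Ikeda \cite{Ik}, in a relational setting.

Identify the universe of $B_j$ with a cyclic group. Let $A_j$ be the structure on this group which has, for each relation $R$ of $B_j$, the relation
$$R'(t,x_1,\dots,x_k)\iff R(x_1-t,\dots,x_k-t).$$
Translations are automorphisms of $A_j$, and naming any point $t$ recovers a copy of $B_j$. Passing to a subsequence, we assume that $|A_j|$ is strictly increasing, and that every sentence is true in almost all $A_j$ or false in almost all.

Let $P$ be a partition of $\{1,\dots,n\}$, where $n\ge1$. A {\em $P$-tuple} is an $n$-tuple of distinct elements on which $E$ induces the partition $P$. For $I\subseteq\{1,\dots,n\}$, let $e(I)$ be $|I|$ minus the number of blocks meeting $I$, and put $e=e(\{1,\dots,n\})$.

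\begin{dfn}
Let $V\subseteq K^n$ be Zariski closed. The pair $(V,P)$ is {\em thin} if $\dim V\le e$. It is {\em primitive} if $V$ is irreducible of dimension $e$, lies in no hyperplane $x_i=x_j$ with $i\neq j$, and its projection to $K^I$ has dimension greater than $e(I)$ for every non-empty proper subset $I$.
\end{dfn}

For $n=1$ the primitive varieties are the points. For $n\ge2$ no coordinate is constant on a primitive variety.

\begin{prop}\label{constr}
There is an expansion $M$ of $K$ by $E$ and the relations $R'$ with the following properties.
\begin{enumerate}
\item The relations $R'$ hold only within $E$-classes. Each class is a copy of some $A_j$, and each $A_j$ occurs only finitely often.
\item For each thin pair $(W,P)$, some finite set contains a coordinate of every $P$-tuple in $W$.
\item Fix $n\geq2$, $P$ and $r<\omega$. For each block of $P$ fix a formula which is satisfied by distinct elements in almost all $A_j$. Then all but finitely many $V$ with $(V,P)$ primitive contain $r$ $P$-tuples, no two of which meet a common class, whose blocks satisfy these formulas in their classes.
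\end{enumerate}
\end{prop}

\begin{proof}
Let $(W,P)$ be thin, $I$ a non-empty proper union of blocks, and $J$ its complement. Let $W_I$ be the Zariski closure of the set of $u\in K^I$ whose fibre $W_u$ is non-empty of dimension at least $e(J)$. Then $\dim W_I\le e-e(J)=e(I)$, so $(W_I,P|I)$ is thin. We call it a {\em descendant} of $(W,P)$.

Say that $V$ {\em conflicts} with $W$ if it is the closure of the image of an irreducible component of $W$ under a projection to some of the coordinates, taken in any order. Only finitely many varieties conflict with $W$.

We build $M$ by adding whole classes to a finite set $D\subset K$, initially empty. At any time finitely many thin pairs are {\em active}, and the descendants of an active pair are active. We maintain the following condition:
\begin{itemize}
\item[$(**)$] If $(W,P)$ was activated when $D$ was equal to $D_0$, then every $P$-tuple from $D$ in $W$ has a coordinate in $D_0$.
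\end{itemize}

{\em The basic step.} Let $(V,Q)$ be primitive, where $V$ conflicts with no active pair and is not a point of $D$. Take one copy of some $A_j$ for each block of $Q$, and an injection of the block into it. Let $m$ be the number of positions left free in these copies. We fill all positions with the coordinates of a point of $V\times K^m$, and add the resulting classes to $D$.

The point is chosen as follows. Its coordinates are distinct and outside $D$. Moreover, consider all conditions saying that a given tuple, made of elements of $D$ and of distinct coordinates of the point, lies in a given active $W$. The point satisfies such a condition only if all of $V\times K^m$ does. This excludes finitely many proper closed subsets of an irreducible variety, so the choice is possible.

To check $(**)$, consider a $P$-tuple in an active $W$ having some new coordinates. Let $I$ be the set of its old positions, $u\in D^I$ its old part, and $J$ the set of new positions. Both $I$ and $J$ are unions of blocks. Let $Z$ be the closure of the projection of $V\times K^m$ to the coordinates used in $J$. Then $Z\subseteq W_u$ by the choice of the point. By primitivity $\dim Z\ge e(J)$, with equality only if all coordinates of $V$ are used.

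If $I$ is empty, then $Z\subseteq W$ and $\dim W\le e(J)$. So $Z$ is a component of $W$ and $V$ conflicts with $W$, contrary to assumption. If $I$ is non-empty, then $u\in W_I$. Since $(W_I,P|I)$ was activated no later than $(W,P)$, the tuple $u$ has a coordinate in $D_0$, as required.

{\em The construction.} Enumerate the thin pairs and the primitive pairs. At stage $s$, let $\mathcal W$ consist of the $s$-th thin pair and its iterated descendants. We first treat the $s$-th primitive pair and all primitive pairs in conflict with a member of $\mathcal W$, skipping those treated earlier. Then we activate the members of $\mathcal W$ which are not yet active. Thus a pair being treated never conflicts with an active one.

To treat $(V,Q)$ with $V\subseteq K^n$, choose $j\ge s$ with $|A_j|\ge n$. If $V$ is a point, perform the basic step once, unless this point is already in $D$. If $n\ge2$, perform it $s$ times for each way of injecting the blocks into $A_j$.

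Every point is treated, so the sets $D$ exhaust $K$. Each stage is finite and uses only structures $A_j$ with $j\ge s$. This gives (1) and (3), and $(**)$ gives (2).
\end{proof}

Let $\bar M$ be a monster model of the theory of $M$. The classes outside $K$ are disjoint from $K$. By (1) they are elementarily equivalent, and each realizes only one $1$-type. For finite $A\subset\bar M\setminus K$ put
$$\delta(A)=\td(A/K)+|A/E|-|A|.$$
This function is submodular. Moreover,
\begin{equation}\label{pos}
\delta(A)\ge1\quad\text{if }A\ne\emptyset.
\end{equation}
Indeed, otherwise $A$ is enumerated by a $P$-tuple whose locus over $K$ is thin, and by (2) this tuple has a coordinate in $K$.

Call $A$ {\em strong} if $\delta(B)\ge\delta(A)$ for all finite $B$ with $A\subseteq B\subset\bar M\setminus K$. By \eqref{pos}, singletons are strong, and every finite subset of $\bar M\setminus K$ lies in a strong set. By submodularity, if $B$ is strong and $A\subseteq B$ minimizes $\delta$ among the sets between $A$ and $B$, then $A$ is strong.

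\begin{lem}\label{indep}
For strong $A$ there is $y\notin K\cup A$ such that $Ay$ is strong and $\delta(Ay)=\delta(A)+1$. If $M$ is minimal, $y$ can be chosen generic over $A$.
\end{lem}

\begin{proof}
Take a proper elementary extension $M^*$ of $M$, and an $\aleph_1$-saturated elementary extension $(N',N)$ of the pair $(M^*,M)$. We may assume $N'\prec\bar M$ and $A\subset N$. In the pair $(M^*,M)$ the small structure is a union of classes, and each $P$-tuple in a thin variety defined over it has a coordinate in it. These are first-order properties of the pair. Hence every finite non-empty $Y\subset N'\setminus N$ satisfies $\td(Y/N)+|Y/E|-|Y|\ge1$.

Take $y\in N'\setminus N$. For finite $B$ with $Ay\subseteq B\subset N'\setminus K$ we get
$$\delta(B)\ge\delta(B\cap N)+1\ge\delta(A)+1.$$
As $N'$ is $\aleph_1$-saturated, the inequality $\delta(B)\ge\delta(A)+1$ also holds for such $B$ in $\bar M$. Since $\delta(Ay)\le\delta(A)+1$, the first assertion follows.

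If $M$ is minimal, its generic type $\gp$ is definable \cite[Lemma 1.1]{KTW}. Every element of $M^*\setminus M$ satisfies the defining scheme of $\gp$ over $M$. This too is a first-order property of the pair, so $y$ is generic over $N$.
\end{proof}

Let $\mathcal I$ be the set of bijections $f:A\to A'$ between strong sets with the following properties: $f$ extends to a $K$-isomorphism $K(A)\to K(A')$; it preserves $E$ and $\neg E$; and its restriction to each class is a partial elementary map between the two classes concerned.

\begin{lem}\label{bnf}
Every $f\in\mathcal I$ is elementary over $K$.
\end{lem}

\begin{proof}
The map $f\cup{\rm id}_K$ preserves atomic formulas, and $\mathcal I$ is closed under inverses. So it suffices to extend $f:A\to A'$, within $\mathcal I$, to any strong $B\supsetneq A$. By induction we may assume that no strong set lies strictly between $A$ and $B$. Then
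\begin{equation}\label{min}
\delta(C)>\delta(B)\quad\text{whenever }A\subsetneq C\subsetneq B,
\end{equation}
since otherwise such a $C$ of minimal predimension would be strong.

Suppose first that some $y\in B\setminus A$ is $E$-related to an element of $A$. As $A$ is strong, $y$ is transcendental over $K(A)$ and $\delta(Ay)=\delta(A)$. So $B=Ay$. By saturation, choose $y'$ in the corresponding class so that $y\mapsto y'$ extends the elementary map between the classes. As $A'$ is strong, $y'$ is transcendental over $K(A')$ and $A'y'$ is strong. Hence the extension lies in $\mathcal I$.

Otherwise, enumerate $B\setminus A$ as a $P$-tuple $y=(y_1,\dots,y_n)$. Its subtuples satisfy
$$\delta(Ay_I)-\delta(A)=\td(y_I/K(A))-e(I).$$
If $\delta(B)>\delta(A)$, then $\delta(Ay_1)\le\delta(B)$. So $n=1$ by \eqref{min}, and $y$ is transcendental over $K(A)$. We map it to an element given by Lemma \ref{indep} for $A'$.

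Now assume $\delta(B)=\delta(A)$. Let $V$ be the locus of $y$ over the algebraic closure of $K(A)$. By \eqref{min} the pair $(V,P)$ is primitive, in the algebraically closed field $\bar M$. By \eqref{pos} applied to $y$, the variety $V$ is not defined over $K$. Extend $f$ to an isomorphism between the algebraic closures of $K(A)$ and $K(A')$, and let $V'$ be the image of $V$.

We claim that $V'$ contains a $P$-tuple $y'$, outside $K$ and outside the classes of $A'$, whose blocks have the same types in their classes as those of $y$.

If $n=1$, the unique point $y'$ of $V'$ lies outside $K\cup A'$. It is not $E$-related to an element of $A'$, for then $\delta(A'y')<\delta(A')$. Its type in its class is the only one possible.

Let $n\ge2$. Primitivity is a definable condition on the coefficients of polynomials of bounded degree. So Proposition \ref{constr}(3) transfers to $\bar M$, and its finitely many exceptions are defined over $K$. It therefore applies to $V'$, for every $r$ and all formulas in the types of the blocks of $y$. Taking $r$ large, we can avoid any finite set of classes. The claim follows by saturation.

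Since $A'$ is strong, $\td(y'/K(A'))\ge e=\dim V'$. Thus $y'$ is a generic point of $V'$, and $\delta(A'y')=\delta(A')$. Hence $A'y'$ is strong, and $y\mapsto y'$ extends $f$ within $\mathcal I$.
\end{proof}

\begin{thmproof}
Let $K$ be a countable algebraically closed field, and $(B_j)_{j<\omega}$ finite structures of unbounded size in a countable relational language. Then $K$ has a symmetric minimal expansion in which infinitely many of the $B_j$ are uniformly definable.
\end{thmproof}

\begin{proof}
Take $M$ from Proposition \ref{constr}. For any $a,a'\in\bar M\setminus K$ the map $a\mapsto a'$ lies in $\mathcal I$. By Lemma \ref{bnf} there is a unique non-algebraic type over $K$, so $M$ is minimal.

By Lemma \ref{indep} there is a generic pair $(a,y)$ such that $\{a,y\}$ is strong of predimension $2$. Then $a$ and $y$ are algebraically independent over $K$ and lie in different classes. So their transposition lies in $\mathcal I$, and $M$ is symmetric.

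Finally, the class of any $t\in K$, with the relations $R'(t,\cdot)$, is a copy of some $B_j$. Infinitely many $j$ occur, by Proposition \ref{constr}(1).
\end{proof}

\begin{cor}\label{wild}
Every countable algebraically closed field $K$ has a symmetric minimal expansion, in a finite language, whose theory is undecidable and has both the strict order property and the independence property. Moreover, $K^2$ contains an infinite binary tree of non-empty definable sets, so it has no Cantor rank.
\end{cor}

\begin{proof}
Let $B_j$ be $\{0,\dots,j\}$ with the order and the graphs of addition and multiplication. The order gives the strict order property, and divisibility gives the independence property. An existential sentence holds in $\mathbb N$ if and only if it holds in one of the definable copies of the $B_j$. So the theory is undecidable, by the unsolvability of Hilbert's tenth problem.

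For $0\le r<2^i$, consider the pairs $(t,x)\in E$ such that $x$ represents a number congruent to $r$ modulo $2^i$ in the copy of $B_j$ based at $t$. These sets are definable and infinite, and they form a binary tree.
\end{proof}

In particular, the minimal fields without the strict order property, which are shown to be algebraically closed in \cite[Corollary 2.1]{KTW}, form a proper subclass of the symmetric ones.

\begin{thebibliography}{99}

\bibitem{BF} L. Bary-Soroker and A. Fehm, {\em Open problems in the theory of ample fields}, arXiv:1106.1310.

\bibitem{CS} G. Cherlin and S. Shelah, {\em Superstable fields and groups}, Ann. Math. Logic 18 (1980), 227--270.

\bibitem{CFTY} G. Conant, J. Freitag, C. Terry and J. Ye, {\em Progress on the stable fields conjecture}, arXiv:2611.31356.

\bibitem{HJ} A. W. Hales and R. I. Jewett, {\em Regularity and positional games}, Trans. Amer. Math. Soc. 106 (1963), 222--229.

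\bibitem{Hi} P. Hieronymi, {\em Defining the set of integers in expansions of the real field by a closed discrete set}, Proc. Amer. Math. Soc. 138 (2010), 2163--2168.

\bibitem{Hr} E. Hrushovski, {\em Strongly minimal expansions of algebraically closed fields}, Israel J. Math. 79 (1992), 129--151.

\bibitem{Ik} K. Ikeda, {\em Minimal but not strongly minimal structures with arbitrary finite dimensions}, J. Symbolic Logic 66 (2001), 117--126.

\bibitem{KSW} I. Kaplan, T. Scanlon and F. O. Wagner, {\em Artin--Schreier extensions in NIP and simple fields}, Israel J. Math. 185 (2011), 141--153.

\bibitem{KTW} K. Krupi\'nski, P. Tanovi\'c and F. O. Wagner, {\em Around Podewski's conjecture}, Fund. Math. 222 (2013), 175--193. Numbering as in arXiv:1201.5709.

\bibitem{Mac} A. Macintyre, {\em On $\omega_1$-categorical theories of fields}, Fund. Math. 71 (1971), 1--25.

\bibitem{PT} A. Pillay and P. Tanovi\'c, {\em Generic stability, regularity, and quasiminimality}, arXiv:0912.1115.

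\bibitem{Po} K.-P. Podewski, {\em Minimale Ringe}, Math.-Phys. Semesterberichte 22 (1973), 193--197.

\bibitem{Pop} F. Pop, {\em Embedding problems over large fields}, Ann. of Math. 144 (1996), 1--34.

\bibitem{W} F. O. Wagner, {\em Minimal fields}, J. Symbolic Logic 65 (2000), 1833--1835.

\end{thebibliography}

\end{document}
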